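\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Split}{\mathsf{split}}
\newcommand{\Hyp}{\mathsf{hyp}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\nxt}{{\bigcirc}}

\begin{document}
\title{Universality of depth-one axioms for ordered coalgebras}
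\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coalgebraic logic over sets rests on the good behaviour of axioms that do not nest modalities. By a theorem of Lewis, finitely many such axioms always define a complete and decidable logic with the finite model property. We show that over posets these axioms are as strong as arbitrary ones. Every normal modal logic can be interpreted in the global consequence relation of a rank-1 positive modal logic, and in the theorems of a non-iterative one, in a way that preserves finite axiomatisability. Consequently all three parts of Lewis' theorem fail for positive and for intuitionistic modal logic. In particular, some non-iterative logic is not the logic of any class of ordered coalgebras.

We also find the exact boundary for endofunctors of posets that preserve finite posets and have bases of bounded size. If the functor preserves surjections, global consequence is decidable in exponential time and has the finite model property. Otherwise it is undecidable and the finite model property fails.
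\end{abstract}

\maketitle

\section{Introduction}

Since the work of Moss~\cite{Mos99}, coalgebraic logic has sought theorems that hold for all types of systems at once. Over the category of sets there is a syntactic reason why such theorems exist. An axiom is \emph{non-iterative} if it does not nest modalities, and of \emph{rank~1} if, in addition, all its variables lie under a modality. The logics of set functors are the rank-1 logics~\cite{Sch07,SP10}, and the logics of copointed set functors are the non-iterative logics~\cite{FS20}. Lewis~\cite{Lew74} proved that every non-iterative logic is complete for neighbourhood semantics, has the finite model property, and is decidable if it is finitely axiomatised. Nested axioms, in contrast, can produce incomplete~\cite{Tho74} and undecidable~\cite{Isa77} logics.

Much work has gone into moving coalgebraic logic to the category $\Pos$ of posets and monotone maps, where similarity replaces bisimilarity and the logic has no negation. Kapulkin, Kurz and Velebil~\cite{KKV12} proved an expressivity theorem. Positive versions of Boolean coalgebraic logics, generalising Dunn's positive modal logic~\cite{Dun95}, were constructed in~\cite{BKV15,DK17}. B\'{\i}lkov\'a and Dost\'al~\cite{BD22} gave Moss' logic a complete sequent calculus for functors on $\Pos$ that preserve exact squares and whose finitary parts admit bases. They present this as a step in a larger project: finding out how much of the theory over sets extends to other categories.

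We ask whether the foundation of that theory extends. Is modal depth one a tame fragment over posets? It is not. Over posets, depth one already has the strength of arbitrary modal axioms.

\subsection*{Contribution of this paper}
The main result is a simulation theorem (Theorem~\ref{thm:sim}). To every set $\Phi$ of classical modal formulas, of any depth, we assign a rank-1 positive logic $L_\Phi$ and a non-iterative positive logic $N_\Phi$. Their signatures are finite and independent of $\Phi$, and consist of constants and normal unary modalities. Each logic has finitely many fixed axioms and one more axiom for each member of $\Phi$. The normal logic $\K\oplus\Phi$ is faithfully interpreted in the global consequence relation of $L_\Phi$ and in the theorems of $N_\Phi$. The latter interpretation remains faithful when intuitionistic implication is added. It follows that completeness, decidability and the finite model property all fail for finitely axiomatised non-iterative logics, both positive and intuitionistic (Corollary~\ref{cor:lewis}).

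The mechanism is the following. If two states have a common upper bound, then every formula true at either of them is true at the bound. A depth-one axiom, applied at the bound, therefore compares the two states on all formulas at once. We use such comparisons to lay out the Vietoris hyperspace of a modal frame inside a poset of height two.

The second result says for which functors the difficulty arises (Theorem~\ref{thm:dich}). Let $T$ preserve finite posets and have bases, in the sense of~\cite{BD22}, of bounded size. Then global consequence over $T$-coalgebras is decidable for every finite choice of modalities if and only if $T$ preserves surjections. The same condition characterises the finite model property. Preservation of exact squares implies this condition, but a functor as simple as $\Id^{\two}$ violates it.

\subsection*{Comparison to related work}
Lewis' completeness theorem was strengthened to strong completeness by Surendonk~\cite{Sur97}, with coalgebraic proofs in~\cite{SP10,FS20}. These results assume a Boolean base. Without one, there are decidability results for particular systems, for example~\cite{Sof99,DGO20}, and weak completeness transfers from a Boolean coalgebraic logic to its positivication~\cite{DK17}. We know of no earlier undecidable or incomplete logic given by finitely many non-iterative positive axioms.

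Transferring bad behaviour along a simulation is a method of Thomason, developed by Kracht and Wolter~\cite{KW99}. Their simulations reduce the number of modalities, whereas ours reduces the depth of the axioms. We use the description of modal algebras by Vietoris coalgebras~\cite{KKV04} and the familiar coding of negation by pairs of positive formulas. The decidable half of the dichotomy is type elimination in the style of Pratt~\cite{Pra79}. The undecidable half uses elements similar to Joyal's generic elements~\cite{Joy86}, and it checks a computation through two incomparable views, as is done in distributed synthesis~\cite{PR90}.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the terminology and recalls why Lewis' theorem holds for Boolean algebras.
\item Section~\ref{sec:rank1} interprets an arbitrary normal modal logic in a rank-1 logic, using global assumptions.
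\item Section~\ref{sec:local} removes the assumptions and proves the simulation theorem.
\item Section~\ref{sec:dich} proves the dichotomy. It does not depend on Sections~\ref{sec:rank1} and~\ref{sec:local}.
\item Section~\ref{sec:concl} lists some remaining questions.
\end{itemize}

\section{Positive logics and ordered frames}
\label{sec:prelim}

All lattices are bounded and distributive. We write $\Up(X)$ for the lattice of uppersets of a poset $X$, ordered by inclusion, and $\two$ for the chain $0<1$.

A \emph{signature} $\Sigma$ is a finite set of constants, unary boxes and unary diamonds. Formulas are built from variables by $\top,\bot,\wedge,\vee$ and the symbols of $\Sigma$. A \emph{sequent} is an expression $a\Rightarrow b$, and $a\Leftrightarrow b$ abbreviates two sequents. A \emph{$\Sigma$-algebra} is a lattice with an element for each constant, a map preserving finite meets for each box, and a map preserving finite joins for each diamond. A sequent $a\Rightarrow b$ holds under a valuation if the value of $a$ is below that of $b$. When the valuation is understood, we do not distinguish a formula from its value.

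\begin{defi}
A \emph{logic} $L$ is given by a set of sequents, its axioms. An \emph{$L$-algebra} is a $\Sigma$-algebra in which the axioms hold under all valuations. For a finite set $\Gamma$ of sequents, the \emph{global consequence} $\Gamma\vdash_L S$ means that every valuation in an $L$-algebra that satisfies $\Gamma$ satisfies $S$. If this holds with $\Gamma$ empty, $S$ is a \emph{theorem}.

The logic is \emph{non-iterative} if, in its axioms, no symbol of $\Sigma$ (not even a constant) occurs under a symbol of $\Sigma$. It has \emph{rank~1} if moreover every occurrence of a variable in an axiom is under a symbol of $\Sigma$.
\end{defi}

By completeness of equational logic, $\vdash_L$ is ordinary derivability, with substitution allowed into the axioms but not into $\Gamma$. The \emph{intuitionistic version} of $L$ adds intuitionistic implication and reads the axioms as implications. Its algebras are the $L$-algebras whose lattice is a Heyting algebra.

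An \emph{ordered frame} for $L$ is an $L$-algebra whose lattice has the form $\Up(X)$. This notion is very liberal. Any coalgebra $X\to TX$ in $\Pos$, with any predicate liftings, interprets the modalities by operations on $\Up(X)$. So do the Kripke and neighbourhood frames of positive and intuitionistic modal logic. A logic that is incomplete for its ordered frames is thus not the logic of any class of such structures.

\emph{Classical modal formulas} $\varphi,\psi$ are built from variables by $\neg,\wedge,\Box$. A \emph{$\Phi$-algebra} is a modal algebra validating all formulas in $\Phi$. The logic $\K\oplus\Phi$ consists of the formulas valid in all $\Phi$-algebras.

\begin{rem}
\label{rem:lewis}
In algebraic terms, Lewis' argument runs as follows. Let $L$ be non-iterative, and let $\Gamma\vdash_L S$ fail in an $L$-algebra $A$ whose lattice is Boolean. The values of the subformulas generate a finite Boolean algebra $A_0$, and there is a Boolean retraction $h:A\to A_0$. Interpret each $\heartsuit\in\Sigma$ in $A_0$ by $h\circ\heartsuit$. The value of a non-iterative formula in $A_0$ is the $h$-image of its value in $A$, so $A_0$ is an $L$-algebra. The subformulas of $\Gamma$ and $S$ keep their values. Hence, over a Boolean base, even global consequence has the finite model property. A finite sublattice of a distributive lattice, however, need not be a retract.
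\end{rem}

One abbreviation is used throughout. A \emph{condition} $H$ is a finite set of equations of the forms $\gamma_j=\top$ and $\delta_k=\bot$. We write
\[
H\triangleright(a\Rightarrow b)
\qquad\text{for the sequent}\qquad
\bigwedge_j\gamma_j\wedge a\ \Rightarrow\ b\vee\bigvee_k\delta_k .
\]
A valuation that satisfies $H$ and $H\triangleright S$ satisfies $S$. Conversely, suppose that the $\gamma_j$ and $\delta_k$ take only the values $\top$ and $\bot$ in some algebra. Then $H\triangleright S$ is valid there as soon as all valuations satisfying $H$ satisfy $S$.

\section{Modal logics as rank-1 logics}
\label{sec:rank1}

In this section we define $L_\Phi$ and give constructions in both directions between $\Phi$-algebras and $L_\Phi$-algebras.

The intended models have two layers. The lower layer consists of three copies of the set of closed subsets of a modal frame $W$. The upper layer $Z$ has a state above each triple $(C,D,C\cup D)$, and it also contains the frame $W$ itself. The modalities $\Box_i$ and $\Diamond_i$ quantify over the $i$-th closed set of a state. The modalities $[s]$ and $\dia{s}$ quantify over all states of a sort $s$.

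\subsection{The axioms}

The \emph{sorts} are $1,2,3,\sZ,\sW,\sO$, and the last three are called \emph{upper}. The index $i$ always ranges over $1,2,3$. The signature $\Sigma$ has a constant $c_s$ and a box $[s]$ for each sort, a diamond $\dia{s}$ for each upper sort, and boxes $\Box_i$ and diamonds $\Diamond_i$.

Let $\Split(x,y)$ be the condition consisting of $[\sW](x\vee y)=\top$ and $\dia{\sW}(x\wedge y)=\bot$. For triples of variables $e=(e_1,e_2,e_3)$ and $f=(f_1,f_2,f_3)$, the \emph{hyperspace condition} $\Hyp(x,y,e,f)$ consists of $\Split(x,y)$ and
\begin{align}
&[i](e_i\vee f_i)=\top,\qquad \dia{\sZ}(e_i\wedge f_i)=\bot, \tag{H1}\\
&\dia{\sZ}\big((e_1\wedge e_2\wedge f_3)\vee(e_3\wedge(f_1\vee f_2))\big)=\bot, \tag{H2}\\
&\dia{\sO}(f_1\vee f_2)=\bot, \tag{H3}\\
&\dia{\sW}\big((e_1\wedge y)\vee(f_1\wedge x)\big)=\bot. \tag{H4}
\end{align}

Let $\varphi$ be a classical modal formula. Take a fresh variable $\bar p$ for each variable $p$ of $\varphi$, and fresh triples $e^\psi,f^\psi$ for each subformula $\Box\psi$. For the subformulas of $\varphi$ define lattice terms by
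\begin{align*}
p^\sharp&=p, & (\neg\psi)^\sharp&=\psi^\flat, & (\psi\wedge\chi)^\sharp&=\psi^\sharp\wedge\chi^\sharp, & (\Box\psi)^\sharp&=e^\psi_2,\\
p^\flat&=\bar p, & (\neg\psi)^\flat&=\psi^\sharp, & (\psi\wedge\chi)^\flat&=\psi^\flat\vee\chi^\flat, & (\Box\psi)^\flat&=f^\psi_2.
\end{align*}
Let $G_\varphi$ be the union of the conditions $\Split(p,\bar p)$ for the variables $p$ of $\varphi$, and $\Hyp(\psi^\sharp,\psi^\flat,e^\psi,f^\psi)$ for its subformulas $\Box\psi$.

\begin{defi}
The logic $L_\Phi$ has the following axioms.
\begin{align}
&[s]x\wedge\dia{s}y\Rightarrow\dia{s}(x\wedge y)\qquad(s\text{ upper}) \tag{A1}\\
&c_i\wedge[\sW](x\vee y)\Rightarrow\Box_ix\vee\Diamond_iy \tag{A2}\\
&\Box_ix\wedge\Diamond_iy\Rightarrow\dia{\sW}(x\wedge y) \tag{A3}\\
&c_\sZ\wedge\Box_3x\Leftrightarrow c_\sZ\wedge\Box_1x\wedge\Box_2x \tag{A4}\\
&c_\sO\wedge(\Diamond_1x\vee\Diamond_2x)\Rightarrow\bot \tag{A5}\\
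&c_\sW\Rightarrow c_2,\qquad [\sW]x\Rightarrow\Box_ix,\qquad c_\sW\wedge\Box_1x\Leftrightarrow c_\sW\wedge\Diamond_1x \tag{A6}\\
&\Hyp(x,y,e,f)\triangleright(c_\sW\wedge\Box_1e_2\Leftrightarrow c_\sW\wedge\Box_2x) \tag{A7}\\
&G_\varphi\triangleright(\top\Rightarrow[\sW]\varphi^\sharp)\qquad(\varphi\in\Phi) \tag{A8}
\end{align}
A $\Sigma$-algebra is \emph{grounded} if $[s]c_s=\top$ for every sort $s$.
\end{defi}

The terms $\psi^\sharp$ and $\psi^\flat$ contain no symbol of $\Sigma$, so $L_\Phi$ has rank~1. Groundedness is not of rank~1 and is not an axiom. It will be a global assumption. We shall also need the non-iterative sequents
\begin{equation}
c_\sW\wedge\Box_1x\Leftrightarrow c_\sW\wedge x. \tag{P}
\end{equation}

\subsection{From modal algebras to $L_\Phi$-algebras}

Let $B$ be a nontrivial modal algebra. By J\'onsson--Tarski duality, $B$ is the algebra of clopen subsets of a Stone space $W$, and $\Box a=\{w\mid R[w]\subseteq a\}$ for a relation $R$ whose successor sets $R[w]$ are closed.

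Let $Y$ be the set of all closed subsets of $W$. Give it the Vietoris topology, generated by the sets $\hat a=\{C\mid C\subseteq a\}$, for $a\in B$, and their complements. The finite subsets of $W$ are dense in $Y$. Indeed, if $C$ lies in $a$ and meets $b_1,\dots,b_n$, then so does a subset of $C$ with at most $n$ points.

Let $Z$ be the topological sum $(Y\times Y)+W$. Define $\pi_i:Z\to Y$ by
\[
\pi_1(C,D)=C,\quad \pi_2(C,D)=D,\qquad \pi_1w=\{w\},\quad \pi_2w=R[w],
\]
and $\pi_3z=\pi_1z\cup\pi_2z$. Let $X$ be the disjoint union of $Z$ and the sets $X_i=\{i\}\times Y$. Its only strict inequalities are
\[
(i,\pi_iz)<z\qquad(z\in Z).
\]
Put $X_\sZ=Z$, $X_\sW=W$ and $X_\sO=\{(\emptyset,\emptyset)\}$. Extend $\pi_i$ to $X_i$ by $\pi_i(i,C)=C$.

\begin{defi}
Let $A(B)$ be the lattice of those uppersets $x$ of $X$ for which $x\cap Z$ is clopen in $Z$. Let $c_s$ be the upperset generated by $X_s$, so that $c_i=X_i\cup Z$. Put $[s]x=X$ if $X_s\subseteq x$, and $\dia{s}x=X$ if $X_s$ meets $x$. In the remaining cases both are empty. Finally, put
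\begin{align*}
\Diamond_ix&=\{u\in c_i\mid \pi_iu\cap x\neq\emptyset\},\\
\Box_ix&=\{u\in c_i\mid\pi_iu\subseteq x\}\cup\{u\notin c_i\mid W\subseteq x\}.
\end{align*}
\end{defi}

\begin{lem}
\label{lem:heyting}
$A(B)$ is a grounded $\Sigma$-algebra, and its lattice is a Heyting algebra.
\end{lem}
\begin{proof}
Comparable points of $c_i$ have the same image under $\pi_i$, and $\Box_ix=X$ when $W\subseteq x$. Hence $\Box_ix$ and $\Diamond_ix$ are uppersets. Put $a=x\cap W$, which belongs to $B$. The traces of $\Box_1x$ and $\Box_2x$ on $Z$ are $(\hat a\times Y)+a$ and $(Y\times\hat a)+\Box a$, and the trace of $\Box_3x$ is their intersection. These sets are clopen. The trace of $\Diamond_ix$ is the complement of the trace of $\Box_i(W\setminus a)$, so it is clopen too. The constants have clopen traces, since $X_\sO=\hat\emptyset\times\hat\emptyset$. Preservation of meets and joins, and groundedness, are clear.

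The points of $Z$ are maximal. So the implication $x\to y$ of $\Up(X)$ has the trace $(Z\setminus x)\cup(Z\cap y)$, and $A(B)$ is closed under it.
\end{proof}

The next lemma is the centre of the construction. The condition $\Hyp$ mentions no $\Box_i$ or $\Diamond_i$, and yet it determines the box of $B$.

\begin{lem}
\label{lem:hyp}
If $\Hyp(x,y,e,f)$ holds in $A(B)$, then $e_2\cap W=\Box(x\cap W)$, and $f_2\cap W$ is its complement in $W$.
\end{lem}
\begin{proof}
Put $a=x\cap W$. By $\Split(x,y)$ we have $y\cap W=W\setminus a$. Let $g_i=\{C\mid(i,C)\in e_i\}$, and let $z\in Z$. If $\pi_iz\in g_i$, then $z\in e_i$, because $e_i$ is an upperset. If $\pi_iz\notin g_i$, then $(i,\pi_iz)\in f_i$ by (H1), so $z\in f_i$. By (H1) again, $z$ is not in both sets. Thus
\begin{equation}
\label{eq:transfer}
z\in e_i\iff\pi_iz\in g_i\iff z\notin f_i\qquad(z\in Z).
\end{equation}
In particular $g_1=\{C\mid(C,\emptyset)\in e_1\}$ is clopen in $Y$.

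By~\eqref{eq:transfer}, condition (H2) implies that $C\cup D\in g_3$ if and only if $C\in g_1$ and $D\in g_2$. Condition (H3) implies that $\emptyset$ belongs to $g_1$ and to $g_2$. Taking $C$ or $D$ empty, we get $g_1=g_2=g_3$. Call this set $g$. Condition (H4) implies that $\{w\}\in g$ if and only if $w\in a$.

By induction on size, a finite set belongs to $g$ if and only if it is contained in $a$. The clopen sets $g$ and $\hat a$ thus agree on a dense subset of $Y$, so they are equal. Now apply~\eqref{eq:transfer} to $w\in W$ with $i=2$.
\end{proof}

\begin{prop}
\label{prop:sound}
If $B$ is a $\Phi$-algebra, then $A(B)$ validates $L_\Phi$ and \textup{(P)}.
\end{prop}
\begin{proof}
Axioms (A1)--(A6) and (P) follow directly from the definitions. They use that $\pi_iu\subseteq W$, that $\pi_3z=\pi_1z\cup\pi_2z$, and that $\pi_1w=\{w\}$.

The formulas in $\Hyp$ and $G_\varphi$ take only the values $\top$ and $\bot$. So in checking (A7) and (A8) we may assume that these conditions hold. For (A7), let $w\in W$. By Lemma~\ref{lem:hyp},
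\[
w\in\Box_1e_2\iff w\in e_2\iff R[w]\subseteq x\iff w\in\Box_2x.
\]
For (A8), consider the valuation $v(p)=p\cap W$ in $B$. By induction on subformulas, $\psi^\sharp\cap W=v(\psi)$ and $\psi^\flat\cap W=v(\neg\psi)$. The base case is $\Split(p,\bar p)$, and the modal case is Lemma~\ref{lem:hyp}. Since $v(\varphi)=W$, we get $[\sW]\varphi^\sharp=\top$.
\end{proof}

\subsection{From $L_\Phi$-algebras to modal algebras}

Let $A$ be any grounded $L_\Phi$-algebra. Groundedness and (A1) give
\begin{equation}
\label{eq:nec}
\begin{aligned}
c_s\leq x\quad&\text{implies}\quad[s]x=\top,\\
c_s\wedge x=\bot\quad&\text{implies}\quad\dia{s}x=\bot\qquad(s\text{ upper}).
\end{aligned}
\end{equation}
Let $D$ be the lattice of elements below $c_\sW$, and put $h(x)=c_\sW\wedge\Box_1x$. By (A6), $h:A\to D$ is a lattice homomorphism, and
\begin{equation}
\label{eq:h}
[\sW]x=\top\quad\text{implies}\quad h(x)=c_\sW.
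\end{equation}
In particular $h(c_\sW)=c_\sW$, and so $h(x\wedge c_\sW)=h(x)$.

\begin{defi}
Let $B(A)$ be the set of complemented elements of $D$ that are fixed by $h$. For $a\in B(A)$ put $\Box a=c_\sW\wedge\Box_2a$.
\end{defi}

Since $h$ restricts to an endomorphism of $D$, the set $B(A)$ is a Boolean algebra.

\begin{lem}
\label{lem:met}
Let $a\in B(A)$ have the complement $b$. Suppose that $x\wedge c_\sW=a$ and $y\wedge c_\sW=b$. Then $\Hyp(x,y,e,f)$ holds for $e_i=\Box_ia$ and $f_i=\Diamond_ib$. Moreover, $c_i\leq e_i\vee f_i$ and $e_i\wedge f_i=\bot$.
\end{lem}
\begin{proof}
The last two claims follow from (A2) and (A3), since $[\sW](a\vee b)=\top$ and $a\wedge b=\bot$. By~\eqref{eq:nec} we obtain (H1), and also $\Split(x,y)$. By (A4),
\[
c_\sZ\wedge e_1\wedge e_2\wedge f_3\leq e_3\wedge f_3=\bot,\qquad
c_\sZ\wedge e_3\wedge f_j\leq e_j\wedge f_j=\bot\quad(j=1,2).
\]
By (A5), $c_\sO\wedge(f_1\vee f_2)=\bot$. Finally,
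\[
c_\sW\wedge e_1\wedge y=h(a)\wedge b=\bot,\qquad c_\sW\wedge f_1\wedge x=h(b)\wedge a=\bot.
\]
So~\eqref{eq:nec} gives (H2)--(H4).
\end{proof}

\begin{prop}
\label{prop:BA}
$B(A)$ is a $\Phi$-algebra, in which $\neg\Box a=c_\sW\wedge\Diamond_2\neg a$. If $A$ is an ordered frame, then $B(A)$ is a complete lattice.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:met} with $x=a$ and $y=b$. Since $c_\sW\leq c_2$, the elements $\Box a=c_\sW\wedge e_2$ and $c_\sW\wedge f_2$ are complements in $D$. Axiom (A7) gives $h(e_2)=\Box a$, and hence $h(\Box a)=\Box a$. So $B(A)$ is closed under $\Box$. This operation preserves binary meets, and $\Box c_\sW=c_\sW$ by (A6). Thus $B(A)$ is a modal algebra.

Let $\varphi\in\Phi$, and let $v$ be a valuation in $B(A)$. Assign to the variables of $G_\varphi$ the values
\[
p\mapsto v(p),\qquad\bar p\mapsto v(\neg p),\qquad e_i^\psi\mapsto\Box_iv(\psi),\qquad f_i^\psi\mapsto\Diamond_iv(\neg\psi).
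\]
By induction, $\psi^\sharp\wedge c_\sW=v(\psi)$ and $\psi^\flat\wedge c_\sW=v(\neg\psi)$. By~\eqref{eq:nec} and Lemma~\ref{lem:met}, $G_\varphi$ holds. Hence (A8) gives $[\sW]\varphi^\sharp=\top$, and~\eqref{eq:h} gives $v(\varphi)=h(v(\varphi))=h(\varphi^\sharp)=c_\sW$.

If $A$ is an ordered frame, the complemented elements of $D$ are the unions of connected components of the poset $c_\sW$. They form a complete lattice, which $h$ maps monotonically to itself. By the Knaster--Tarski theorem, the fixed points form a complete lattice.
\end{proof}

\subsection{The translation}

For a classical modal formula $\psi$ define positive formulas $\psi^+$ and $\psi^-$. The clauses for $\neg$ and $\wedge$ are those of $\sharp$ and $\flat$. The others are
\[
p^+=c_\sW\wedge p,\quad p^-=c_\sW\wedge\bar p,\qquad
(\Box\psi)^+=c_\sW\wedge\Box_2\psi^+,\quad(\Box\psi)^-=c_\sW\wedge\Diamond_2\psi^-.
\]
Put $\theta_\varphi=[\sW]\varphi^+$. Let $H_\varphi$ be the condition
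\[
[s]c_s=\top,\qquad[\sW](p\vee\bar p)=\top,\qquad c_\sW\wedge p\wedge\bar p=\bot,
\]
where $s$ ranges over the sorts and $p$ over the variables of $\varphi$. Let $\Gamma_\varphi$ consist of $H_\varphi$, written as sequents, and the instances of (P) in which $x$ is one of the variables $p,\bar p$.

\begin{prop}
\label{prop:transl}
\leavevmode
\begin{enumerate}
\item If $\varphi$ fails in a $\Phi$-algebra $B$, then some valuation in $A(B)$ satisfies $\Gamma_\varphi$ and makes $\theta_\varphi\neq\top$.
\item If a valuation in an $L_\Phi$-algebra $A$ satisfies $\Gamma_\varphi$ and makes $\theta_\varphi\neq\top$, then $A$ is grounded and $\varphi$ fails in $B(A)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $v(\varphi)\neq W$. Clopen subsets of $W$ belong to $A(B)$, so we may give $p$ and $\bar p$ the values $v(p)$ and $v(\neg p)$. Then $\Gamma_\varphi$ holds. By induction, $\psi^+=v(\psi)$ and $\psi^-=v(\neg\psi)$. Hence $\theta_\varphi$ is empty.

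(2) Groundedness is part of $\Gamma_\varphi$. By~\eqref{eq:h} and the instances of (P), we have $c_\sW=h(p\vee\bar p)=p^+\vee p^-$. Also $p^+\wedge p^-=\bot$ and $h(p^+)=h(p)=p^+$. So $v(p)=p^+$ is a valuation in $B(A)$, and $v(\neg p)=p^-$. By induction and Proposition~\ref{prop:BA}, $\psi^+=v(\psi)$ and $\psi^-=v(\neg\psi)$. If $v(\varphi)$ were the top element $c_\sW$, we would have $\theta_\varphi=[\sW]c_\sW=\top$.
\end{proof}

\section{Elimination of global assumptions}
\label{sec:local}

In this section we turn a global consequence into a single theorem. The usual tool is a transitive modality, but transitivity is an iterative axiom. Over posets it can be avoided by adding a least and a greatest state. Whatever is true at the least state is true everywhere, whatever is false at the greatest state is false everywhere, and non-iterative axioms can say so.

\subsection{Adding two states}

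Extend $\Sigma$ by constants $\rho,\tau$, boxes $\forall,\nxt$ and a diamond $\exists$. In the intended models, $\rho$ fails only at the least state and $\tau$ holds only at the greatest. The box $\nxt$ moves to the greatest state, and $\forall,\exists$ quantify over the old states.

\begin{defi}
For a non-iterative logic $L$ in the signature $\Sigma$, let $L^\star$ have the following axioms, where $\heartsuit$ is $\forall$ or a unary symbol of $\Sigma$.
\begin{align}
&\rho\wedge a\Rightarrow b\vee\tau\qquad(a\Rightarrow b\text{ an axiom of }L) \tag{B1}\\
&\heartsuit x\wedge\forall y\Rightarrow\heartsuit(x\wedge y),\qquad\heartsuit(x\vee y)\Rightarrow\heartsuit x\vee\exists y \tag{B2}\\
&\nxt\bot\Rightarrow\bot,\qquad\nxt(x\vee y)\Rightarrow\nxt x\vee\nxt y,\qquad x\Rightarrow\nxt x \tag{B3}\\
&x\Rightarrow\forall x\vee\rho,\qquad\tau\wedge\exists x\Rightarrow x \tag{B4}
\end{align}
For $\Sigma$-formulas $\gamma,\delta,\theta$, let $S(\gamma,\delta,\theta)$ be the sequent
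\[
\forall(\gamma\wedge\rho)\wedge\nxt\tau\ \Rightarrow\ \forall\theta\vee\nxt\exists(\delta\vee\tau)\vee\rho.
\]
\end{defi}

The logic $L^\star$ is again non-iterative.

\begin{prop}
\label{prop:local}
The following are equivalent.
\begin{enumerate}
\item Some valuation in an $L$-algebra $A$ makes $\gamma=\top$, $\delta=\bot$ and $\theta\neq\top$.
\item The sequent $S(\gamma,\delta,\theta)$ fails in some $L^\star$-algebra $A^\star$.
\end{enumerate}
If $A$ is Heyting, $A^\star$ can be chosen Heyting. If $A^\star$ is finite, or an ordered frame, then $A$ can be chosen finite, or an ordered frame, respectively.
\end{prop}
\begin{proof}
(1) implies (2). Let $A^\star$ be $A$ with a new least element $0$ and a new greatest element $1$. This lattice is Heyting if $A$ is. Let $\tau$ be the bottom and $\rho$ the top of $A$. The map $|x|=(x\wedge\rho)\vee\tau$ is a lattice homomorphism $A^\star\to A$ that fixes $A$.

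Keep the constants of $\Sigma$. For a unary $\heartsuit\in\Sigma$, define $\heartsuit x$ in $A^\star$ to be $\heartsuit|x|$ as computed in $A$, with two exceptions: for a box the value $\rho$ is replaced by $1$, and for a diamond the value $\tau$ is replaced by $0$. Then boxes preserve finite meets, diamonds preserve finite joins, and $|\cdot|$ is a $\Sigma$-homomorphism. The new modalities take only the values $0$ and $1$, and are given by
\[
\forall x=1\iff|x|=\rho,\qquad\exists x=0\iff|x|=\tau,\qquad\nxt x=0\iff x=0.
\]

Axiom (B1) holds because $\rho\wedge a\leq b\vee\tau$ is equivalent to $|a|\leq|b|$. Axioms (B2) hold because $\heartsuit x$ depends only on $|x|$. The map $\nxt$ is a lattice homomorphism above the identity, which gives (B3). For (B4), note that $x\leq\rho$ unless $x=1$, and $\tau\leq x$ unless $x=0$. Under the given valuation, the left side of $S(\gamma,\delta,\theta)$ is $1$ and the right side is $\rho$.

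(2) implies (1). Fix a refuting valuation, and a prime filter $r$ that contains the left side but not the right side. By (B3), $t=\nxt^{-1}(r)$ is a prime filter such that
\begin{equation}
\label{eq:t}
r\subseteq t,\qquad\tau\in t,\qquad\exists(\delta\vee\tau)\notin t.
\end{equation}
Nothing else about $t$ will be used. Since $\rho\notin r$ and $\tau\in t$, axioms (B4) show that $x\in r$ implies $\forall x\in r$, and that $x\notin t$ implies $\exists x\notin t$.

Let $F$ be the filter generated by $r$ and $\gamma\wedge\rho$. Let $I$ be the ideal generated by $A^\star\setminus t$ and $\delta\vee\tau$. Since $\forall$ preserves meets and $\exists$ preserves joins,
\begin{equation}
\label{eq:inv}
u\in F\text{ implies }\forall u\in r\subseteq F,\qquad
u'\in I\text{ implies }\exists u'\in A^\star\setminus t\subseteq I.
\end{equation}
Write $x\preceq y$ if $x\wedge u\leq y\vee u'$ for some $u\in F$ and $u'\in I$. This preorder defines the quotient lattice $A$ in which $F$ is collapsed to $\top$ and $I$ to $\bot$. If $x\wedge u\leq y\vee u'$, then (B2) gives
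\[
\heartsuit x\wedge\forall u\leq\heartsuit(x\wedge u)\leq\heartsuit(y\vee u')\leq\heartsuit y\vee\exists u',
\]
so $\heartsuit x\preceq\heartsuit y$ by~\eqref{eq:inv}. Hence $A$ is a quotient $\Sigma$-algebra. In it $\rho=\gamma=\top$ and $\tau=\delta=\bot$, so it is an $L$-algebra by (B1).

Suppose that $\theta=\top$ in $A$. Then $u\leq\theta\vee u'$ for some $u\in F$ and $u'\in I$, and $\forall u\leq\forall\theta\vee\exists u'$ by (B2). But $\forall u$ is in the prime filter $r$, while $\forall\theta$ and $\exists u'$ are not. This contradiction proves (1). If $A^\star$ is finite, so is $A$.

Finally, let $A^\star$ have the lattice $\Up(X)$. Take for $r$ the uppersets containing a point $x_0$ at which the sequent fails. The filter $\nxt^{-1}(r)$ contains ${\uparrow}x_0\cap\tau$ but not $\exists(\delta\vee\tau)$. So some $x_1\geq x_0$ lies in $\tau$ and outside $\exists(\delta\vee\tau)$. The uppersets containing $x_1$ form a prime filter satisfying~\eqref{eq:t}, and we use it as $t$. Then $F$ and $I$ are principal, with generators
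\[
U={\uparrow}x_0\cap\gamma\cap\rho,\qquad V=(X\setminus{\downarrow}x_1)\cup\delta\cup\tau.
\]
Now $x\preceq y$ means $x\cap(U\setminus V)\subseteq y$. So the lattice of $A$ is $\Up(U\setminus V)$.
\end{proof}

\subsection{The simulation theorem}

Let $N_\Phi=(L_\Phi+\mathrm{(P)})^\star$. Let $S_\varphi=S(\gamma,\delta,\theta_\varphi)$, where $\gamma$ is the conjunction of the formulas that $H_\varphi$ equates with $\top$, and $\delta$ is the disjunction of those it equates with $\bot$. The logics $L_\Phi$ and $N_\Phi$ are finitely axiomatised when $\Phi$ is finite. The data $\Gamma_\varphi$, $\theta_\varphi$ and $S_\varphi$ do not depend on $\Phi$, and are computable from $\varphi$ in polynomial time.

\begin{thm}[Simulation]
\label{thm:sim}
Let $\Phi$ be any set of classical modal formulas. The logic $L_\Phi$ has rank~1, the logic $N_\Phi$ is non-iterative, and for every $\varphi$ the following are equivalent.
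\begin{enumerate}
\item $\varphi\in\K\oplus\Phi$.
\item $\Gamma_\varphi\vdash_{L_\Phi}\top\Rightarrow\theta_\varphi$.
\item $S_\varphi$ is a theorem of $N_\Phi$.
\item $S_\varphi$ is a theorem of the intuitionistic version of $N_\Phi$.
\end{enumerate}
If \textup{(2)} or \textup{(3)} is refuted in a finite algebra, then $\varphi$ fails in a finite $\Phi$-algebra. If \textup{(2)} or \textup{(3)} is refuted in an ordered frame, then $\varphi$ fails in a $\Phi$-algebra whose lattice is complete.
\end{thm}
\begin{proof}
Suppose that $\varphi$ fails in a $\Phi$-algebra $B$. By Lemma~\ref{lem:heyting} and Proposition~\ref{prop:sound}, $A(B)$ is a Heyting algebra for $L_\Phi+\mathrm{(P)}$. It refutes (2) by Proposition~\ref{prop:transl}(1). Proposition~\ref{prop:local} then gives a Heyting $N_\Phi$-algebra that refutes (3) and (4).

Conversely, if (2) is refuted in $A$, then $\varphi$ fails in the $\Phi$-algebra $B(A)$, by Propositions~\ref{prop:BA} and~\ref{prop:transl}(2). This algebra is finite if $A$ is finite, and complete if $A$ is an ordered frame. An algebra refuting (4) refutes (3). If (3) is refuted, Proposition~\ref{prop:local} gives an algebra for $L_\Phi+\mathrm{(P)}$ with a valuation that satisfies $H_\varphi$ and makes $\theta_\varphi\neq\top$. Since (P) is valid there, the valuation satisfies $\Gamma_\varphi$, and (2) is refuted. This step preserves finiteness and being an ordered frame.
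\end{proof}

We use two known facts about classical modal logic.
\begin{itemize}
\item There is a finite $\Phi_1$ such that $\K\oplus\Phi_1$ is undecidable~\cite{Isa77}.
\item There are a finite $\Phi_2$ and a formula outside $\K\oplus\Phi_2$ that is valid in every $\Phi_2$-algebra whose lattice is complete. Vosmaer~\cite{Vos10} proves this for the logic of Thomason~\cite{Tho74}. See also~\cite{Lit04}.
\end{itemize}

\begin{cor}
\label{cor:lewis}
Among the finitely axiomatised non-iterative positive logics there are
\begin{enumerate}
\item one that is undecidable, and
\item one that is incomplete for its ordered frames. It lacks the finite model property, and it is not the logic of any class of ordered coalgebras.
\end{enumerate}
The same holds for their intuitionistic versions. It also holds for the global consequence relations of finitely axiomatised rank-1 positive logics.
\end{cor}
\begin{proof}
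Apply Theorem~\ref{thm:sim} to $\Phi_1$ and to $\Phi_2$. For the finite model property, recall that every finite distributive lattice has the form $\Up(X)$.
\end{proof}

By Remark~\ref{rem:lewis}, none of this can happen over a Boolean base, with or without global assumptions.

\section{A dichotomy for functors with bounded bases}
\label{sec:dich}

We now start from a functor instead of from axioms, and ask when the logic of all its coalgebras is tame.

\begin{asm}
\label{asm:T}
In this section $T:\Pos\to\Pos$ is locally monotone and preserves finite posets, order embeddings and binary intersections of subposets. There is a number $k$ such that every element of every $TX$ lies in the image of $TY$ for some subposet $Y\subseteq X$ with at most $k$ elements.
\end{asm}

In the terminology of~\cite{BD22}, the elements of $TX$ have bases of size at most $k$. The assumption covers all finite sums of functors $C\times\Id^E$, with $C$ and $E$ finite posets.

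An $n$-ary \emph{predicate lifting} is an upperset $\lambda$ of $T(\two^n)$. A \emph{$T$-model} is a monotone map $c:X\to TX$ with a valuation in $\Up(X)$. Formulas are built from variables by the lattice connectives and predicate liftings. Identifying an upperset with its characteristic map, we put
\[
x\Vdash\lambda(\bar a)\quad\text{iff}\quad T\sem{\bar a}(c(x))\in\lambda,
\qquad\text{where }\sem{\bar a}=\langle\sem{a_1},\dots,\sem{a_n}\rangle:X\to\two^n.
\]
For finite $\Gamma$ we write $\Gamma\models_TS$ if $S$ holds at all states of each $T$-model in which $\Gamma$ holds at all states.

Let $X_d$ be the discrete poset on the elements of $X$, and let $\varepsilon_X:X_d\to X$ be the identity on elements. The map $\varepsilon_X$ factors through every monotone surjection onto $X$. So $T$ preserves surjections if and only if all the maps $T\varepsilon_X$ are surjective.

\begin{exa}
Recall that a lax square $fp\leq gq$ is \emph{exact} if $f(a)\leq g(b)$ implies $a\leq p(w)$ and $q(w)\leq b$ for some $w$. A square with $p=q$ and $f=g=\mathrm{id}$ is exact if and only if $p$ is surjective. Hence a functor that preserves exact squares preserves surjections.

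The functor $\Id^{\two}$ does not preserve surjections, since $\mathrm{id}:\two\to\two$ does not factor through $\two_d$. The statement in~\cite{BD22} that all Kripke polynomial functors preserve exact squares therefore needs a restriction on the exponents.
\end{exa}

\subsection{Automata over an ordered alphabet}

A coalgebra for $\Id^{\two}$ is a poset with monotone maps $x\mapsto x\cdot0$ and $x\mapsto x\cdot1$ such that $x\cdot0\leq x\cdot1$. We call it a \emph{$\two$-automaton}. We use the modalities $\nxt_0$ and $\nxt_1$, where $x\Vdash\nxt_ba$ if and only if $x\cdot b\Vdash a$. For a bit string $\beta=b_1\dots b_m$, put $\nxt_\beta=\nxt_{b_1}\cdots\nxt_{b_m}$. Order strings of equal length pointwise. Then $\beta\leq\beta'$ implies $x\cdot\beta\leq x\cdot\beta'$.

\begin{prop}
\label{prop:aut}
The halting problem many-one reduces to global consequence over $\two$-automata. Some consequence fails in a $\two$-automaton but in no finite one.
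\end{prop}
\begin{proof}
The second claim follows from the first. Otherwise the failures of consequence, and with them the complement of the halting problem, would be recursively enumerable.

Given a Turing machine and an input, write configurations as words over a finite alphabet $\Delta$. Let $\mathit{Init}$ consist of the initial configuration padded with any number of blanks, and let $\mathit{Fin}$ consist of the halting configurations. Let $R$ be the one-step relation between configurations of equal length. These sets are regular, with $R$ viewed as a language over $\Delta\times\Delta$. Call a word \emph{reachable} if it is obtained from $\mathit{Init}$ by finitely many $R$-steps. The machine halts if and only if some word in $\mathit{Fin}$ is reachable.

A \emph{block} is a subset of $\Delta\times\{1,2\}$, identified with its characteristic bit string of length $m=2|\Delta|$. A block is \emph{bad} if two of its elements have the same second coordinate. For $u\in\Delta^*$ and $j\in\{1,2\}$, let $u^j$ be the word of blocks obtained by replacing each letter $d$ by $\{(d,j)\}$. For $u,v$ of equal length, let $[u,v]$ be the blockwise union of $u^1$ and $v^2$. The following languages of blocks are regular:
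\begin{align*}
K_1&=\{u^1\mid u\in\Delta^*\}, & K_2&=\{u^2\mid u\in\Delta^*\}, & K_3&=\{u^1\mid u\in\mathit{Init}\},\\
K_4&=\{[u,v]\mid uRv\}, & K_5&=\{[v,v]\mid v\in\Delta^*\}, & K_6&=\{[v,v]\mid v\in\mathit{Fin}\}.
\end{align*}
Take one deterministic finite automaton, with initial state $q_0$ and six sets of final states, that recognises them. Use its states as variables, and let $\kappa_l$ be the disjunction of the final states for $K_l$. With further variables $p_1,p_2,n_1,n_2,\bad$, let $\Gamma$ consist of
\begin{align*}
&q\Rightarrow\nxt_\beta q'\quad\text{for each transition from $q$ to $q'$ on a block $\beta$},\\
&\nxt_\beta\bad\Rightarrow\bad\quad\text{for each block $\beta$ that is not bad},\\
&\kappa_1\Rightarrow p_1\vee n_1,\qquad\kappa_2\Rightarrow p_2\vee n_2,\qquad\kappa_3\Rightarrow p_1,\\
&\kappa_4\wedge p_1\wedge n_2\Rightarrow\bad,\qquad\kappa_5\wedge p_2\wedge n_1\Rightarrow\bad,\qquad\kappa_6\wedge p_1\Rightarrow\bad.
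\end{align*}
We show that $q_0\Rightarrow\bad$ follows from $\Gamma$ if and only if the machine halts.

Suppose that a state $x$ of a model of $\Gamma$ satisfies $q_0$ and refutes $\bad$. Then $x\cdot\omega$ satisfies $\kappa_l$ and refutes $\bad$ whenever $\omega\in K_l$. We claim that $x\cdot u^1\Vdash p_1$ for all reachable $u$. For $u\in\mathit{Init}$ this follows from $\kappa_3\Rightarrow p_1$. Assume it for $u$, and let $uRv$. The larger state $x\cdot[u,v]$ satisfies $p_1$, so it refutes $n_2$. Then the smaller state $x\cdot v^2$ refutes $n_2$, so it satisfies $p_2$. In the same way, $x\cdot[v,v]$ satisfies $p_2$ and refutes $n_1$, so $x\cdot v^1$ refutes $n_1$ and satisfies $p_1$. This proves the claim. If some $v\in\mathit{Fin}$ were reachable, the last sequent of $\Gamma$ would fail at $x\cdot[v,v]$. So the machine does not halt.

Conversely, suppose that the machine does not halt. Consider the $\two$-automaton $\{0,1\}^*$, with the pointwise order on strings of equal length and $x\cdot b=xb$. Make all variables false at strings whose length is not divisible by $m$. At a word of blocks $\omega$, let
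\begin{itemize}
\item $q$ hold if some $\omega'\leq\omega$ leads from $q_0$ to $q$;
\item $\bad$ hold if $\omega$ has a bad block;
\item $p_j$ hold if $u^j\leq\omega$ for some reachable $u$;
\item $n_j$ hold if $u^j\leq\omega$ for some unreachable $u$.
\end{itemize}
This valuation is monotone, and $\kappa_l$ holds exactly above the words of $K_l$. The first three lines of $\Gamma$ clearly hold. For the last line, note that a word above $[u,v]$ without bad blocks equals $[u,v]$. At this word, $p_1$ and $n_1$ say that $u$ is reachable and unreachable, respectively, and $p_2$ and $n_2$ say the same of $v$. So the last line holds as well. The empty word refutes $q_0\Rightarrow\bad$.
\end{proof}

\begin{cor}
The uniform word problem is undecidable for bounded distributive lattices with two endomorphisms $h_0\leq h_1$.
\end{cor}
\begin{proof}
The uppersets of a $\two$-automaton form such an algebra. Conversely, every such algebra embeds into the uppersets of its prime filters, which form a $\two$-automaton under $P\cdot b=h_b^{-1}(P)$.
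\end{proof}

\subsection{Generic elements}

Next we show that any failure to preserve surjections produces a copy of the previous example inside $T$. By a \emph{section} of $\ell:X\to E$ we mean a monotone map $\sigma:E\to X$ with $\ell\sigma=\mathrm{id}$.

\begin{lem}
\label{lem:generic}
Suppose that $T$ does not preserve surjections. Then there are a finite, non-discrete poset $E$ and an element $t\in TE$ such that the following hold for every monotone $\ell:X\to E$.
\begin{enumerate}
\item Every $s\in TX$ with $T\ell(s)=t$ equals $T\sigma(t)$ for some section $\sigma$ of $\ell$.
\item For sections $\sigma,\sigma'$ of $\ell$, we have $T\sigma(t)\leq T\sigma'(t)$ if and only if $\sigma\leq\sigma'$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $s\in TY$ \emph{ordered} if it is not in the image of $T\varepsilon_Y$. Call it \emph{tight} if it does not come from a proper subposet of $Y$. By naturality of $\varepsilon$, if $Tf(s)$ is ordered then so is $s$. Every element comes from a tight element over a subposet, and tight elements live over posets of size at most $k$. So tight ordered elements exist. Choose one, $t\in TE$, with $E$ as large as possible and, subject to that, with as few comparable pairs as possible. Since $t$ is ordered, $E$ is not discrete.

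(1) Write $s=Tm(s')$, where $m:Y\to X$ is the inclusion of a subposet and $s'$ is tight. Since $T(\ell m)(s')=t$, the element $s'$ is ordered. Since $t$ is tight, $\ell m$ is surjective. By maximality of $E$ it is a bijection. Thus $Y$ has at most as many comparable pairs as $E$, and by minimality $\ell m$ is an isomorphism. Take $\sigma=m(\ell m)^{-1}$.

(2) One direction is local monotonicity. For the other, suppose that $T\sigma(t)\leq T\sigma'(t)$ but $\sigma(e)\nleq\sigma'(e)$. Let $E^+$ be $E$ with the point $e$ replaced by a chain $e_0<e_1$. Let $\iota_0\leq\iota_1:E\to E^+$ be the two embeddings. Define $h:X\to E^+$ to agree with $\ell$ outside $\ell^{-1}(e)$. On $\ell^{-1}(e)$ put $h(x)=e_1$ if $x\geq\sigma(e)$, and $h(x)=e_0$ otherwise. Then $h$ is monotone, $h\sigma=\iota_1$ and $h\sigma'=\iota_0$. Hence $T\iota_1(t)\leq T\iota_0(t)$, and local monotonicity gives equality. The intersection of $\iota_0$ and $\iota_1$ is $E\setminus\{e\}$, and $T$ preserves it. So $t$ comes from $E\setminus\{e\}$, which contradicts tightness.
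\end{proof}

\subsection{The dichotomy}

\begin{thm}
\label{thm:dich}
Let $T$ satisfy Assumption~\ref{asm:T}.
\begin{enumerate}
\item If $T$ preserves surjections, then for every finite set of predicate liftings the relation $\models_T$ is decidable in exponential time. Every failure of $\models_T$ occurs in a finite model with the discrete order.
\item Otherwise there is a finite set of predicate liftings for which $\models_T$ is undecidable, and for which some failure of $\models_T$ occurs in no finite model.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Fix $\Gamma$ and $S$. A \emph{type} is an assignment of truth values to their subformulas that respects the lattice connectives and satisfies $\Gamma$. Regard a set $Q$ of types as a discrete poset. A tuple $\bar a$ of subformulas gives an evaluation map $\mathrm{ev}_{\bar a}:Q\to\two^n$. Say that $Q$ \emph{supports} a type $u$ if some $s\in TQ$ satisfies
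\[
u(\lambda(\bar a))=1\iff T\mathrm{ev}_{\bar a}(s)\in\lambda
\]
for all subformulas $\lambda(\bar a)$. This property is preserved when $Q$ grows.

If $Q$ supports all its members, the witnesses $s$ define a model on $Q$ in which each type assigns the correct truth values. Conversely, the set $Q$ of types realised in a model $c:X\to TX$ of $\Gamma$ supports all its members. To see this, lift $c(x)$ along the surjection $T\varepsilon_X$, and map the result along the type map $X_d\to Q$.

So $\Gamma\models_TS$ fails if and only if the largest set supporting all its members contains a type that refutes $S$. We compute this set by repeatedly deleting unsupported types. For nonempty $Q$, every element of $TQ$ has the form $Tf(s)$, where $f:\{1,\dots,k\}\to Q$ and $s$ lies in the fixed finite poset $T\{1,\dots,k\}$. Hence each test takes time polynomial in the input size and the number of types, and the number of types is exponential.

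(2) Take $E$ and $t$ from Lemma~\ref{lem:generic}, and fix $d_0<d_1$ in $E$. Let $\chi_b:E\to\two$ be the characteristic map of ${\uparrow}d_b$. Choose an order embedding $j:E\to\two^n$ and fresh variables $\bar l=(l_1,\dots,l_n)$. We use the four predicate liftings
\begin{align*}
\lambda^+&=\{s\in T(\two^n)\mid s\geq Tj(t)\},\qquad
\lambda^-=\{s\in T(\two^n)\mid s\nleq Tj(t)\},\\
\lambda_b&=\{s\in T(\two^{n+1})\mid s\geq T\langle j,\chi_b\rangle(t)\}\qquad(b=0,1).
\end{align*}
Let $\Gamma_0$ consist of $\top\Rightarrow\lambda^+(\bar l)$, of $\lambda^-(\bar l)\Rightarrow\bot$, and of the sequents
\[
\bigwedge_{\beta_i=1}l_i\Rightarrow\bigvee_{\beta_i=0}l_i\qquad(\beta\in\two^n\setminus j(E)).
\]
Since $Tj$ is injective, a model satisfies $\Gamma_0$ if and only if $\sem{\bar l}=j\ell$ for a monotone $\ell:X\to E$ with $T\ell(c(x))=t$ for all $x$.

In such a model, Lemma~\ref{lem:generic} gives $c(x)=T\sigma_x(t)$ for a unique section $\sigma_x$, which depends monotonically on $x$. So $x\cdot b=\sigma_x(d_b)$ defines a $\two$-automaton. For every formula $a$,
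\begin{align*}
x\Vdash\lambda_b(\bar l,a)
&\iff T\langle\mathrm{id},\chi_b\rangle(t)\leq T\langle\mathrm{id},\sem{a}\sigma_x\rangle(t)\ \text{ in }T(E\times\two)\\
&\iff\chi_b\leq\sem{a}\sigma_x
\iff x\cdot b\Vdash a.
\end{align*}
The first step uses that $T(j\times\two)$ is an order embedding. The second is Lemma~\ref{lem:generic}(2) for the projection $E\times\two\to E$.

Given $\Gamma$ and $S$ in the language of $\two$-automata, obtain $\Gamma'$ and $S'$ by recursively replacing $\nxt_ba$ by $\lambda_b(\bar l,a)$. We have shown that a $T$-model of $\Gamma_0\cup\Gamma'$ refuting $S'$ gives a $\two$-automaton, on the same poset, that satisfies $\Gamma$ and refutes $S$.

Conversely, let $X$ be a $\two$-automaton with such a valuation. On $X\times E$ let $\ell$ be the second projection, and put
\[
\sigma_{(x,e')}(e)=(x\cdot\chi_1(e),e),\qquad c(x,e')=T\sigma_{(x,e')}(t).
\]
Each $\sigma_{(x,e')}$ is a section of $\ell$, and $c$ is monotone by local monotonicity. Interpret $\bar l$ by $j\ell$, and the other variables through the first projection. Then $\Gamma_0$ holds. The derived automaton has $(x,e')\cdot b=(x\cdot b,d_b)$, so the first projection preserves the truth of formulas. Hence $\Gamma'$ holds and $S'$ fails.

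Both claims now follow from Proposition~\ref{prop:aut}.
\end{proof}

\begin{rem}
\label{rem:bound}
The bound on the bases cannot be dropped. Let $TX$ be the poset of finitely generated lowersets of $X^{\two}$. The lowerset generated by $(0,1)$ is not in the image of $T\varepsilon_{\two}$, so $T$ does not preserve surjections. Nevertheless $\models_T$ has the finite model property. Given a model, let $q(x)$ record the truth values at $x$ of the relevant variables, and the elements $T\sem{\bar a}(c(x))$ for the relevant tuples $\bar a$. The image $Q$ of $q$ is a finite poset under the componentwise order. Put $c'(u)=\bigcup\{Tq(c(x))\mid q(x)\leq u\}$. Each $Tf$ preserves finite unions, so by induction $q$ preserves the truth of the relevant formulas.
\end{rem}

\section{Concluding remarks}
\label{sec:concl}

Over sets, the shape of the axioms alone guarantees that a coalgebraic logic is well behaved. Theorem~\ref{thm:sim} shows that over posets it does not, so a general theory of ordered coalgebraic logic needs a further hypothesis. Under Assumption~\ref{asm:T}, the necessary and sufficient hypothesis for decidability and the finite model property of global consequence is preservation of surjections. The assumption on exact squares in~\cite{BD22}, made there to obtain a relation lifting, implies it.

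We leave three questions open.
\begin{enumerate}
\item Is there a dichotomy for finitary functors with unbounded bases? By Remark~\ref{rem:bound}, the criterion would have to be different.
\item Over which intermediate logics does Lewis' theorem hold? Our models have height at most four but unbounded branching, so they do not settle the case of G\"odel--Dummett logic.
\item We have not tried to minimise the signatures. Does Corollary~\ref{cor:lewis} hold with a single monotone modality?
\end{enumerate}

\end{document}
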